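\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\G{\mathbb G}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\sgn}{sgn}

\title{Quadratic equations for Coxeter matroids\\ of arbitrary highest weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calvert, Dermenjian, Fink and Smith characterised the strong Coxeter matroids of a minuscule representation by tropicalised quadrics. We remove the hypotheses ``strong'' and ``minuscule''. For every simple group we determine the highest weights for which some spanning set of quadrics tropically characterises all Coxeter matroids. The only obstruction is a copy of the spin weight of $B_3$, and every $\G/\PP$ has an embedding that avoids it. For large enough weights the quadrics can be chosen homogeneous for the torus, and they then characterise regular subdivisions into Coxeter matroid polytopes.
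\end{abstract}

\section{Introduction}

Let $\G$ be a simple, simply connected complex group with root system $\Phi$ and Weyl group $W$. Let $\lambda=\sum k_i\omega_i\neq0$ be a dominant weight, in Bourbaki's numbering; we call the $k_i$ its \emph{labels}. The highest weight orbit $\G/\PP\subset\proj(V_\lambda)$ is cut out by quadrics \cite{Lic}. Its combinatorial counterparts are the \emph{Coxeter matroids} \cite{BGW}, the nonempty sets $M\subseteq W\lambda$ such that every edge of $P(M)=\conv M$ is parallel to a root.

For Grassmannians the two are linked by tropicalising the Pl\"ucker relations. Calvert, Dermenjian, Fink and Smith \cite[Theorem 1.1]{CDFS} extended this link to every minuscule $\lambda$: the Boolean solutions of a suitable spanning set of quadrics are the Coxeter matroids with the strong exchange property. This leaves out most parabolic subgroups, including all those of $E_8$, $F_4$ and $G_2$. It also leaves out Coxeter matroids that are not strong.

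In general $V_\lambda$ has more coordinates than $W\lambda$ has points. Fix a basis of weight vectors, with coordinates $\xi_a$. A subset $\Sigma$ of the basis \emph{tropically satisfies} a polynomial if the number of its monomials with all variables in $\Sigma$ is not exactly one. The \emph{weight polytope} of $\Sigma$ is the convex hull of its weights. A set $Q$ of polynomials \emph{characterises Coxeter matroids} if the weight polytopes of its nonempty tropical solutions are exactly the polytopes $P(M)$ of Coxeter matroids $M\subseteq W\lambda$. In that case, forgetting the coordinates outside $W\lambda$ maps the nonempty solutions onto the Coxeter matroids.

\begin{theorem}\label{thm:A}
There exist a weight basis of $V_\lambda$ and a finite set $Q$, spanning the quadrics that vanish on $\G/\PP$ and characterising Coxeter matroids, if and only if $\lambda$ is not spinorial.
\end{theorem}

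Here $\lambda$ is \emph{spinorial} if some point of $W\lambda$ projects to a spin weight of a parabolic subsystem of type $B_3$. In standard coordinates this asks for a point of the orbit with three coordinates $\frac12$, in type $B$ or $F$. So the spinorial weights are
\[
B_n\ (n\ge3):\ (k_{n-2},k_{n-1},k_n)=(0,0,1),\qquad
F_4:\ (k_1,k_2,k_3)=(0,0,1)\ \text{ or }\ \lambda=\omega_4 .
\]
Since $2\lambda$ is never spinorial, the theorem covers all Coxeter matroids for every parabolic subgroup. Outside type $G_2$, the solution we attach to $M$ consists of all basis vectors with weight in $P(M)$.

The quadrics of Theorem~\ref{thm:A}, unlike those of \cite{CDFS}, need not be homogeneous in the weight grading. Larger labels restore homogeneity and allow real values. A vector with entries in $\RR\cup\{\infty\}$ tropically satisfies a polynomial if the minimum over its monomials is infinite or attained twice. For $\eta\colon W\lambda\to\RR\cup\{\infty\}$, not identically $\infty$, let $\hat\eta$ be its lower convex envelope.

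\begin{theorem}\label{thm:B}
Suppose every nonzero label is at least the number $N$ in Table~\ref{tab}. Then the set $Q$ in Theorem~\ref{thm:A} can be chosen weight-homogeneous, and such that the following are equivalent for every $\eta$:
\begin{enumerate}
\item[(a)] all cells of the regular subdivision induced by $\eta$ are Coxeter matroid polytopes;
\item[(b)] giving each basis vector of weight $\mu$ the value $\hat\eta(\mu)$ yields a tropical solution of $Q$;
\item[(c)] $\eta$ extends to a tropical solution of $Q$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\centering
\begin{tabular}{c|ccccccc}
Type&$A_n$&$B_n,C_n,D_n$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\\hline
$N$&1&2&18&48&54&84&144
\end{tabular}
\caption{The bounds in Theorem~\ref{thm:B}.}\label{tab}
\end{table}

By Theorem~\ref{thm:A} the bound for $B_n$, $n\ge3$, is optimal. We do not know whether Theorem~\ref{thm:B} holds for every weight that is not spinorial.

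Section~\ref{s:back} contains background, including the structure of weights of multiplicity one. In Section~\ref{s:pairs} we study when a pair of weights in $P(M)$ has the same sum as another pair. Section~\ref{s:eq} turns these results into equations and proves both theorems. No computer calculation is used.

\subsection{Comparison with earlier work}

Besides \cite{CDFS}, the closest result is that of Gross, K\"uhn and Luber \cite{GKL}. They characterise Coxeter matroid subdivisions by tropical quadrics in all minuscule types other than the spin case, and ask about the non-minuscule case. Theorem~\ref{thm:B} gives one answer. In type $A$, Brandt, Eur and Zhang \cite{BEZ} treat flag matroid subdivisions in multiprojective coordinates, so in that type our results change the coordinates rather than the objects described.

Other non-minuscule work concerns particular groups: see \cite{BO,Kim} for symplectic Grassmannians and \cite{JKSV} for $G_2$. Subdivisions into arbitrary $\Delta$-matroids are characterised in \cite{CCLV} by conditions that include inequalities. Theorem~\ref{thm:B} does this by equations, at the price of extra variables.

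We borrow several tools. The quadrics \eqref{eq:K} are the Kostant--Lichtenstein equations in the form given by Kumar \cite[proof of Corollary 10.1.11]{Kum}. Peers, and the use of quadrics of maximal support to detect them, come from \cite{CDFS2}. Sets in which every non-vertex is a midpoint are Reznick's mediated sets, and Lemma~\ref{l:wild} is in the spirit of \cite{PR}. The uncrossing in Lemma~\ref{l:classical} is the usual technique for bisubmodular functions \cite{BC}. Lemma~\ref{l:heights} is related to \cite{BEZ} and to the persistence of matroidal subdivisions in \cite{BDS}.

\section{Coxeter matroids and weights}\label{s:back}

\subsection{Coxeter matroid polytopes}

Write $V=V_\lambda$ and $P_\lambda=\conv W\lambda$. The weights of $V$ are the points of $\lambda+\ZZ\Phi$ in $P_\lambda$. Those in $W\lambda$ are \emph{extremal}; they have multiplicity one, and all other weights are shorter. A \emph{chamber coweight} is a $W$-conjugate $\varphi$ of a fundamental coweight. It takes integer values in $[-c,c]$ on roots, where $c$ is the largest coefficient of the highest root. We use the following standard properties of a Coxeter matroid $M$; see \cite[Chapter 6]{BGW} for background.

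\begin{enumerate}
\item[(P1)] Every edge of $P(M)$ has the form $[x,s_\alpha x]$, so its lattice length is at least the least nonzero label. The support function of $P(M)$ is linear on Weyl chambers. Hence $P(M)$ is defined by the inequalities $\varphi\le\max_M\varphi$ for chamber coweights $\varphi$. Their slacks at weights are integers.
\item[(P2)] The roots parallel to a face $F$ form a parabolic subsystem $\Phi_F$, and $F$ projects to a full-dimensional Coxeter matroid polytope for $\Phi_F$. A Coxeter matroid polytope for a reducible root system is a product over the components.
\item[(P3)] For $x=w\lambda$ and $k_i>0$ put $x_i=w\omega_i$ and $M_i=\{x_i:x\in M\}$. Along an edge $[x,y]$, the vector $y_i-x_i$ is a nonnegative multiple of $y-x$. Consequently $P(M)=\sum k_iP(M_i)$, and each $M_i$ is a Coxeter matroid.
\end{enumerate}

\subsection{The Casimir quadrics}

Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. Let $f$ and $g$ be linear forms supported on the weight spaces $V(\mu)$ and $V(\nu)$. The Casimir tensor acts on $v\otimes v$ by $(\lambda,\lambda)$ whenever $[v]\in\G/\PP$. Therefore
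\begin{equation}\label{eq:K}
K(f,g)=\big((\lambda,\lambda)-(\mu,\nu)\big)fg-\sum_{\alpha\in\Phi}(f\circ e_\alpha)(g\circ e_{-\alpha})
\end{equation}
vanishes on $\G/\PP$. The first coefficient is positive unless $\mu=\nu$ is extremal. The term indexed by $\alpha$ involves the weights $\mu-\alpha$ and $\nu+\alpha$. Recall that $e_\alpha\colon V(\mu)\to V(\mu+\alpha)$ is nonzero whenever both spaces are.

\subsection{Weights of multiplicity one}

\emph{Until the end of Section~\ref{s:pairs} we assume that $\lambda$ is not a fundamental weight of $G_2$.} The classification of Berenstein and Zelevinsky then gives the following.

\begin{theorem}[\cite{BZ}]\label{t:BZ}
Let $\mu$ be a dominant weight of multiplicity one, and $J$ a connected component of the set of simple roots occurring in $\lambda-\mu$. Then exactly one $\alpha_i\in J$ has $k_i>0$, and either
\begin{enumerate}
\item[(a)] $J$ has type $A$ and $\alpha_i$ is an end node; or
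\item[(b)] $J$ has type $B_r$ $(r\ge2)$ or $G_2$, $\alpha_i$ is its long end node, and its short simple root has coefficient $1$ in $\lambda-\mu$.
\end{enumerate}
\end{theorem}

Thus every weight of multiplicity one lies in a face of $P_\lambda$, which we call its \emph{BZ face}, that is a product of factors $k_iR$. Here $R$ is a unimodular simplex, the cross polytope $\conv\{\pm e_j\}$ in the lattice $\ZZ^r$, or the hexagon of long roots of $G_2$.

A \emph{decomposition} of a weight writes it as a sum having, for each $i$, exactly $k_i$ \emph{summands of type $i$}, which are weights of $V_{\omega_i}$.

\begin{lemma}\label{l:dec}
A weight $\mu$ of multiplicity one has a unique decomposition, up to order. Moreover:
\begin{enumerate}
\item[(a)] If $\mu\in P(M)$ for a Coxeter matroid $M$, its summands of type $i$ lie in $P(M_i)$.
\item[(b)] Outside type $G_2$, a non-extremal summand is the centre of a cross polytope $R$.
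\item[(c)] Two summands of the same type either differ by a root, or are equal and extremal.
\item[(d)] If $p$ is an extremal summand, each summand $q$ of another type $j$ maximises $(p,\cdot)$ on the weights of $V_{\omega_j}$. Hence if the summands of each type are equal and extremal, $\mu$ is extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
A decomposition gives a product of weight sections of fundamental line bundles on the full flag variety, and this product spans $V(\mu)^*$. Each factor has a prime zero divisor, because $\omega_i$ is not a sum of two nonzero dominant weights. The product therefore determines its factors up to scalars, which proves uniqueness.

By (P2), $P(M)$ meets the BZ face of $\mu$ in a product of polytopes $k_iR'$, where $R'\subseteq R$ is a translate of a face of $P(M_i)$. Each lattice point of $k_iR'$ is a sum of $k_i$ lattice points of $R'$. This is standard for unimodular simplices and in dimension at most two. For a subpolytope of the cross polytope, use the vectors $\pm e_j$ and pad with zeros; padding is needed only if $R'$ contains two opposite vertices, and then $0\in R'$. This proves existence, (a) and (b).

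For (c), suppose $p,q$ are not equal and extremal. A product of nonzero linear forms does not vanish on the highest weight orbit of $V_{\omega_i}$. So \eqref{eq:K} gives a root $\alpha$ such that $p-\alpha$ and $q+\alpha$ are weights. By uniqueness $p-\alpha=q$.

If the first claim of (d) failed, $q+\alpha$ would be a weight for some root with $(p,\alpha)>0$. Then $p-\alpha$ is a weight too, contradicting uniqueness. In the last claim we get $(\mu,\mu)=(\lambda,\lambda)$.
\end{proof}

Pairs of weights are unordered, and their two members may coincide.

\begin{lemma}\label{l:swap}
Let $\mu\ne\nu$ have multiplicity one. Suppose that every exchange of a summand of $\mu$ with a summand of $\nu$ of the same type reproduces the pair $\{\mu,\nu\}$. Then, after possibly interchanging the names, the decompositions have the form
\[
\mu=\textstyle\sum_jk_jp_j,\qquad \nu=\mu-p_i+q .
\]
No interchange is needed if $\mu$ is extremal. If $k_i\ge2$ then $\nu-\mu$ is a root.
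\end{lemma}

\begin{proof}
Put $d=\nu-\mu$. The hypothesis says that $b-a\in\{0,d\}$ for summands $a$ of $\mu$ and $b$ of $\nu$ of the same type. Match the summands type by type. The differences add up to $d$, so one matched pair $p,q$, of type $i$ say, has $q-p=d$, and all other summands are common. Two common summands of one type satisfy $\pm(b-a)\in\{0,d\}$, so they are equal. Those of type $i$ equal $p$ or $q$, and we name $\mu,\nu$ so that they equal $p$. The last claim is Lemma~\ref{l:dec}(c) for $\nu$.
\end{proof}

\subsection{Tangent pairs}

A pair is \emph{tangent} if it is $\{x,x\}$ or $\{x,x+\alpha\}$, where $x$ is extremal, $\alpha$ is a root and $x+\alpha$ has multiplicity one. A \emph{peer} of a pair is a different pair with the same sum.

\begin{lemma}\label{l:tangent}
Every peer of a tangent pair is tangent.
\end{lemma}

\begin{proof}
The pair $\{x,x\}$ has no peer. Let $\{x+\beta,x+\beta'\}$ be a peer of $\{x,x+\alpha\}$, so that $\beta+\beta'=\alpha$ and $\beta,\beta'\neq0$.

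Suppose $x+\alpha$ is not extremal. It is then interior to $[x,s_\alpha x]$, so its BZ face contains all four weights. We may work in the factor containing the direction $\alpha$. There is an integral functional, maximised on that factor only at $x$, with value $-1$ on $\alpha$. For a simplex or cross polytope take a coordinate. For the hexagon, with $x=k\theta$, take $\langle\cdot,\theta^\vee\rangle$; here $\alpha\ne-\theta$ by Theorem~\ref{t:BZ}(b). This functional is at most $-1$ on both $\beta$ and $\beta'$, a contradiction.

So $x+\alpha$ is extremal. In type $G_2$ some label is then $1$, so both labels are nonzero and $[x,x+\alpha]$ is an edge of $P_\lambda$; there is no peer. In other types the parallelogram law gives $|\beta-\beta'|\le|\alpha|$, with equality only if $x+\beta$ and $x+\beta'$ are extremal. Thus $|\beta|^2+|\beta'|^2\le|\alpha|^2$. This forces $\alpha$ to be long and $\beta,\beta'$ to be orthogonal short roots. Equality holds, and $\beta-\beta'=s_{\beta'}\alpha$ is a root.
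\end{proof}

\section{Pairs of weights in Coxeter matroid polytopes}\label{s:pairs}

\subsection{Midpoints}

A non-extremal weight $p\in P(M)$ is \emph{mediated} in $P(M)$ if $p\pm\alpha\in P(M)$ for some root $\alpha$. It is \emph{wild} if it lies in some Coxeter matroid polytope in which it is not mediated.

\subsubsection{Classical types}

\begin{lemma}\label{l:classical}
No wild weight lies in a face of $P_\lambda$ whose root system has only classical components.
\end{lemma}

\begin{proof}
By (P2) we may assume that $\Phi$ is classical and irreducible, and that $p$ is interior to $P(M)$. All slacks at $p$ are then at least $1$. In type $A$ any root mediates $p$, and in type $B$ any short root does, because chamber coweights take values in $\{0,\pm1\}$ on these roots.

In types $C_r$ and $D_r$, let $s$ be the support function of $P(M)-p$. This polytope is defined by $(T,\cdot)\le s(T)$ for $T\in\{0,\pm1\}^r$. We view $T$ as a set of vectors $\pm e_i$. The integer $s(T)$ is positive for $T\neq0$, and it is even if $T$ has full support. Put $T\sqcup T'=\sgn(T+T')$. The vectors $T\cap T'$ and $T\sqcup T'$ lie in a common chamber and add up to $T+T'$, so
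\[
s(T\cap T')+s(T\sqcup T')\le s(T)+s(T').
\]
Call $T$ \emph{thin} if $s(T)=1$. If two thin sets $T,T'$ meet, then $T\sqcup T'$ is thin, and so is $T\sqcup(T\sqcup T')$. The latter contains $T$, and its support is the union of the supports of $T$ and $T'$. Hence all maximal thin sets containing a given $\pm e_i$ have the same support, which we call the \emph{colour} of that vector. Members of one thin set have the same colour, and no colour is the full index set.

Suppose $p$ is not mediated. For $i\neq j$, some thin set contains $\{e_i,e_j\}$ or its negative, and some thin set contains $\{e_i,-e_j\}$ or its negative. So three of $\pm e_i,\pm e_j$ share a colour. In particular, for some $i$ both $\pm e_i$ have the same colour $C$. Then for every $j$ one of $\pm e_j$ has colour $C$, whence $j\in C$. Thus $C$ is the full index set, a contradiction.
\end{proof}

\subsubsection{Exceptional types}

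The exceptional entries of Table~\ref{tab} equal $3nc$, where $n$ is the rank.

\begin{lemma}\label{l:wild}
Suppose the least nonzero label is $k\ge3nc$, and let $p\in P(M)$ be neither extremal nor mediated. Then $2p-z\in P(M)$ for some $z\in M$. Moreover, $p$ does not lie in the closed middle third of a segment joining two extremal weights.
\end{lemma}

\begin{proof}
Write $p$ as a convex combination of $M$ in which some $z$ has coefficient at least $1/(n+1)$. An inequality of (P1) that is not tight at $z$ has slack at least $k$ at $z$, hence slack at least $c$ at $p$. Write $p-z=\sum t_j\beta_j$ with $t_j\ge0$, using at most $n$ roots $\beta_j$ along edges at $z$. If some $t_j\ge1$, then $p\pm\beta_j$ satisfy all the inequalities. So all $t_j<1$. Since $z+k\beta_j\in P(M)$ and $\sum2t_j\le k$, we get $2p-z\in P(M)$. Also $\varphi(z-p)<nc$ for every chamber coweight $\varphi$.

Now let $p=tx+(1-t)y$ with $x\ne y$ extremal and $\frac13\le t\le\frac23$. We may assume $x\neq z$. Choose $\varphi$ maximised on $W\lambda$ at $z$ but not at $x$. Then $\varphi(z-p)\ge tk\ge nc$, a contradiction.
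\end{proof}

\subsection{Peers}

Let $L$ be the lattice generated by $2\ZZ\Phi$ and the long roots. It equals $\ZZ\Phi$ in types $A,D,E,G$, and contains no short root in types $B,C,F$. If $\alpha_i$ is long, then $W\omega_i\subseteq\omega_i+L$. Put
\[
\cA=(2\lambda+L)\ \cup\ \{x+y: x\text{ extremal},\ y\text{ extremal or wild}\}.
\]
Note that $\mu+\nu\in2\lambda+L$ if and only if $\mu-\nu\in L$. A pair is \emph{admissible} if it is not tangent and its sum lies in $\cA$.

\begin{proposition}\label{p:peer}
Suppose $\lambda$ is not spinorial, and has two nonzero labels if $\Phi=G_2$. Let $M$ be a Coxeter matroid and $\ell$ a linear functional that is injective on the weight lattice. Let $\{\mu,\nu\}$ maximise $\ell(\mu+\nu)$ among admissible pairs in $P(M)$. If $\mu$ and $\nu$ have multiplicity one, then $\{\mu,\nu\}$ has a peer in $P(M)$.
\end{proposition}

Under these hypotheses all BZ faces are classical, so wild weights have multiplicity at least two. The proof occupies the rest of this section. One configuration in $F_4$ occurs twice in it, and we treat this first. In standard coordinates, $W\omega_2$ consists of the signed permutations of $z=(2,1,1,0)$. Those differing from $z$ by a root are
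\begin{equation}\label{eq:nbrs}
(1,1,2,0),\quad(1,2,1,0),\quad(2,0,1,\pm1),\quad(2,1,0,\pm1).
\end{equation}

\begin{lemma}\label{l:F4}
Let $\Phi=F_4$ and $\lambda=\omega_2$. Suppose a Coxeter matroid $M$ contains $z$, $z'=(2,1,-1,0)$ and $\mu=(1,1,2,0)$, and put $q=(2,1,0,0)$. Then $\{\mu,q\}$ and $\{\mu,z'\}$ have peers in $P(M)$.
\end{lemma}

\begin{proof}
If $p=(1,1,1,0)$ lies in $P(M)$, take $\{p,z\}$ and $\{p,q\}$. Otherwise some chamber coweight $\varphi=-(a_1,\dots,a_4)$ has $\varphi(p)\ge1+\max_M\varphi$. Comparing $p$ with $\mu$ and $z'$ gives $a_3\ge1$ and $a_1-2a_3\ge1$. Since $a_1+a_3\le c=4$, equality holds throughout. So $\mu$ and $z'$ lie on the face maximising $\varphi$, and $\varphi$ is conjugate to the third fundamental coweight. This face is a product for a long $A_2$ and a short $A_1$.

No vector in the long $A_2$ lattice has squared length $|z'-\mu|^2=10$. So the $A_1$ component $\delta$ of $z'-\mu$ is nonzero, and $\{\mu+\delta,z'-\delta\}\subseteq M$ is a peer of $\{\mu,z'\}$. As $\delta\in L$, it is an even multiple of a short root. Hence $\{\mu+\delta/2,\,q-\delta/2\}$ is a peer of $\{\mu,q\}$. Its second member is the midpoint of $z$ and $z'-\delta$, so both members lie in $P(M)$.
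\end{proof}

\subsubsection{Reduction to two vertices and a fundamental weight}

Suppose from now on that the pair in Proposition~\ref{p:peer} has no peer in $P(M)$. Since $\mu$ is not wild, $\mu\ne\nu$; say $\ell(\mu)>\ell(\nu)$. By maximality $\{\mu,\mu\}$ is tangent, so $\mu$ is extremal.

\emph{The weight $\nu$ is extremal.} Suppose not. By (P3) and Lemma~\ref{l:dec}(a), exchanging summands stays inside $P(M)$. So Lemma~\ref{l:swap} gives $\nu=\mu-\mu_i+q$, and $k_i=1$ because the pair is not tangent. By Lemma~\ref{l:dec}(d) and (b), $q$ is the centre of a cross polytope. Thus $\Phi$ has type $B$, $C$ or $F$, the root $\alpha_i$ is long, and $q\notin\omega_i+L$. It follows that $\mu+\nu=x+y$ with $x$ extremal and $y$ extremal or wild.

For each $j\ne i$ with $k_j>0$, the functional $(\mu_j,\cdot)$ attains its maximum on $P_\lambda$ at $\mu$ and $\nu$, by Lemma~\ref{l:dec}(d), and hence at $x$ and $y$. If $y$ is extremal this gives $x_j=y_j=\mu_j$. Then $q=x_i+y_i-\mu_i\in\omega_i+L$, which is false.

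So $y$ is wild. By Lemma~\ref{l:classical}, $\Phi=F_4$ and $y$ is interior to $P_\lambda$. There is then no such $j$, so $\lambda$ is $\omega_1$ or $\omega_2$. For $\omega_1$ the only interior weight is $0\in\lambda+L$, which would put $\mu+\nu$ in $2\lambda+L$. For $\omega_2$ we may take $\nu=(2,1,0,0)$, the centre of a square face of $P_\lambda$. Two opposite vertices of this square lie in $M$, and by symmetry they are $z,z'$ with $\ell(z)>\ell(\nu)$. Then $\{\mu,z\}$ is tangent and $\mu\neq z$, so $\mu$ appears in \eqref{eq:nbrs}. Only $\mu=(1,1,2,0)$ makes $(\mu+\nu)/2$ interior to $P_\lambda$, and this contradicts Lemma~\ref{l:F4}.

\emph{Passing to a face.} Now $d=\nu-\mu$ is not a root. Let $F$ be the face of $P(M)$ with $m=(\mu+\nu)/2$ in its relative interior. The system $\Psi=\Phi_F$ is irreducible, as otherwise exchanging one factor of the product gives a peer. View $F$ as a Coxeter matroid polytope for $\Psi$, with highest weight $\lambda'$. Corresponding summands $\mu_j,\nu_j$ for $\lambda'$ are distinct, as otherwise $(\mu_j,\cdot)$ would be maximised at $m$. If there were two or more summands, some exchange would give a peer. So $\lambda'$ is fundamental. By hypothesis $\Psi\neq G_2$, and $\lambda'$ is not the spin weight of $B_r$ for $r\ge3$.

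Choose an edge of $F$ from $\nu$ to a vertex $z$ with $\ell(z)>\ell(\nu)$. If $z=\mu$, then $d$ is a proper multiple of a root and the edge contains a peer. So $z\ne\mu$. By maximality $\{\mu,z\}$ is tangent, so $\rho=\mu-z$ is a root. We now reach a contradiction for each type of $\Psi$.

\subsubsection{Types $B$ and $C$}

Regard $B_2$ as $C_2$. The vertices of $F$ are then vectors in $\{0,\pm1\}^r$ with supports of equal size. Each of $\mu-z$ and $z-\nu$ has zero or two odd coordinates. If $d$ has four odd coordinates, then $d\in\{0,\pm1\}^r$. In that case $(\sgn(\mu+\nu),\cdot)$ is maximised at both $\mu$ and $\nu$, although $m$ is interior.

So $d$ has zero or two odd coordinates, and therefore $d\equiv\beta\pmod{2\ZZ\Psi}$ for some $\beta\in\Psi\cup\{0\}$. The points $m\pm\beta/2$ are weights. Every chamber coweight of $\Psi$ has positive slack at $m$ and absolute value at most $2$ on $\beta$. Its slacks at $m\pm\beta/2$ are thus integers greater than $-1$. So these two points lie in $F$ and form a peer.

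\subsubsection{Types $A$, $D$ and $E$}

Scale so that the roots of $\Psi$ have squared length $2$. We claim that $\rho'=\nu-z$ is a root. If $\Phi$ is not simply laced, then $\Psi$ has type $A$, so $\lambda'$ is minuscule and this is clear. Otherwise $\cA$ contains all sums of two weights, so the first weight after $\nu$ on $[\nu,z]$ forms a tangent pair with $\mu$. It has multiplicity one in $V$, hence in the Levi submodule of highest weight $\lambda'$. By Lemma~\ref{l:dec}(b) for $\lambda'$ it is extremal, proving the claim.

Put $\delta=\rho+\rho'=2(m-z)$. As $\rho'-\rho$ is not a root, $|\delta|^2\in\{2,4\}$. Also $\dim F\ge3$, since for a fundamental weight of $A_1$ or $A_2$ any two vertices differ by a root. Since $m$ is interior, $\delta$ is a positive combination of all the roots along edges of $F$ at $z$. Subtracting a multiple of $\rho+\rho'$ and rescaling, we obtain
\[
\delta=\textstyle\sum_j t_j\rho_j,\qquad t_j>0,
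\]
with distinct edge roots $\rho_j$ that do not include both $\rho$ and $\rho'$.

The functional $-(z,\cdot)$ is $2$ on $\delta$ and at least $1$ on each $\rho_j$, so $\sum t_j\le2$. On the other hand $|\delta-\rho_j|^2\ge2$, that is, $(\rho_j,\delta)\le|\delta|^2/2$, so $\sum t_j\ge2$. Equality holds throughout. Hence each $z+\rho_j$ is a vertex and each $\delta-\rho_j$ is a root.

Put $p_j=\rho_j-\delta/2$, $a_j=\ell(p_j)$ and $b=1-|\delta|^2/4\ge0$. Then
\[
\textstyle\sum t_jp_j=0,\qquad (p_i,p_j)=(\rho_i,\rho_j)-1+b .
\]
If $(\rho_i,\rho_j)\le0$, the pair $\{z+\rho_i,z+\rho_j\}$ is admissible and different from $\{\mu,\nu\}$. It is not a peer, so $a_i+a_j<0$.

For $\tau\ge0$ let $A_\tau=\{j:a_j\ge\tau\}$ and $B_\tau=\{j:a_j<-\tau\}$. By the last paragraph, $(p_i,p_j)=b$ whenever $i\in A_\tau$, $j\notin B_\tau$ and $i\ne j$. Set $\psi=\sum_{i\in A_\tau}p_i$ and $\kappa=1+b|A_\tau|$. Then $(\psi,p_j)=\kappa$ for $j\in A_\tau$, and $(\psi,p_j)\ge0$ for $j\notin B_\tau$. For every $j$ we have
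\[
(p_i,-p_j)=(\rho_i,\delta-\rho_j)-1+b,
\]
which is at most $b$ except for at most one $i$, where it is $1+b$. Hence $(\psi,p_j)\ge-\kappa$. Pairing $\psi$ with $\sum t_jp_j=0$ now gives
\[
\sum_{j\in A_\tau}t_j\le\sum_{j\in B_\tau}t_j .
\]
At $\tau=\max a_j\ge0$ this shows that $B_\tau\neq\varnothing$, so the inequality is strict for slightly larger $\tau$. Integrating over $\tau\ge0$ yields $\sum t_ja_j<0$, contradicting $\sum t_jp_j=0$.

\subsubsection{Type $F_4$}

Here $\lambda$ is $\omega_1$ or $\omega_2$, and $d$ lies in $L$, the $D_4$ lattice. If $|d|^2\in\{4,8\}$, then $d\in2\ZZ\Phi$ and $\{m,m\}$ is a peer.

Let $\lambda=\omega_2$. The first point of $\nu+L$ after $\nu$ on $[\nu,z]$ forms a tangent pair with $\mu$, so it is extremal by Lemma~\ref{l:dec}(b). Thus $z-\nu$ is a long root or twice a short root, which leaves $|d|^2\in\{6,10\}$. If $|d|^2=6$, the dominant conjugate of $2m$ is $(3,3,0,0)$ or $(4,1,1,0)$, so $m$ is on the boundary of $P_\lambda$. If $|d|^2=10$, then by \eqref{eq:nbrs} the triple $\mu,z,\nu$ is conjugate to the triple $\mu,z,z'$ of Lemma~\ref{l:F4}. Both cases are contradictory.

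Let $\lambda=\omega_1$. Then $M$ consists of long roots, $|d|^2=6$, and $\theta=\mu+\nu$ is a long root. As $m=\theta/2$ is interior, $M$ contains $\theta$, the only root with $(\theta,\cdot)>1$. Since $\{\theta,0\}$ is not a peer in $P(M)$, some chamber coweight $\varphi$ is at least $1$ on $M$. It is not minimised at both $\mu$ and $\nu$. The first and fourth fundamental coweights are at most $2$ on roots, and the third is even and at most $4$ on long roots. So $\varphi$ is conjugate to the second, and $\{\varphi(\mu),\varphi(\nu)\}=\{1,2\}$.

We can therefore choose simple roots $\beta_0,\dots,\beta_3$ of $D_4$, with $\beta_0$ central and coordinates $c_0,\dots,c_3$, such that
\[
\varphi=c_1+c_2+c_3,\qquad\{\mu,\nu\}=\{\beta_0+\beta_1,\ \beta_0+\beta_2+\beta_3\}.
\]
All elements of $M$ are positive roots. By (P2), those with $\varphi=1$ form a product $\{\epsilon\beta_0+\beta_j:\epsilon\in E,\ j\in J\}$, with $1\in E\subseteq\{0,1\}$ and $1\in J\subseteq\{1,2,3\}$. We use three times that $m$ is interior. Some vertex has $c_0<1$, so $\beta_1\in M$. Some vertex has $2c_1+c_2+c_3<2$, so by symmetry $2\in J$. Some vertex has $c_3>c_2$, so $\beta_0+\beta_1+\beta_3\in M$ or $3\in J$. These two cases give the respective peers
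\[
\{\beta_0+\beta_2,\ \beta_0+\beta_1+\beta_3\},\qquad
\{\beta_0+\tfrac12(\beta_2+\beta_3),\ \tfrac12(\theta+\beta_1)\}.
\]
This completes the proof of Proposition~\ref{p:peer}.\qed

\section{Equations for the highest weight orbit}\label{s:eq}

\subsection{Preliminaries}

Let $I$ be the space of quadrics vanishing on $\G/\PP$. Each quadratic monomial belongs to a pair of weights, and $I$ is graded by the sum of this pair.

\begin{lemma}\label{l:support}
For a general weight basis, a monomial occurs in some element of $I$ if and only if its pair is not tangent. If the basis vector $a$ has non-extremal weight $p$, the monomials of $K(\xi_a,\xi_a)$ are $\xi_a^2$ and all those belonging to the pairs $\{p+\alpha,p-\alpha\}$, $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
An element of $I$ vanishes at an extremal vector $v$, as does its derivative there in the direction $e_\alpha v$. So tangent pairs do not occur. In general bases a nonzero linear, bilinear or quadratic form has no zero coefficient. This gives the second claim. It also reduces the first to finding, for each non-tangent pair $\{\mu,\nu\}$, a quadric with nonzero $\{\mu,\nu\}$ component.

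If $\nu-\mu$ is not a root, take $K(f,g)$. Suppose $\nu=\mu+\alpha$. If $\mu-\alpha$ and $\nu+\alpha$ are both weights, take a general quadric \eqref{eq:K} for these two weights. Otherwise, by symmetry, $\mu-\alpha$ is not a weight. Then $e_{-\alpha}e_\alpha u=-(\mu,\alpha)u$ for $u\in V(\mu)$, so the $\{\mu,\nu\}$ component of $K(f,g)$ takes the value
\[
\big((\lambda,\lambda)-(\mu,\mu)\big)f(u)\,g(e_\alpha u)
\]
at $u+e_\alpha u$. This suffices unless $\mu$ is extremal. In that case $\dim V(\nu)\ge2$, so we can choose $g\ne0$ vanishing on $e_\alpha V(\mu)$. The component is then a nonzero multiple of $fg$.
\end{proof}

Fix such a basis. Call an element of a graded subspace of $I$ \emph{full} if it contains every monomial occurring in that subspace. General elements are full, so each graded subspace has a basis of full elements.

\subsection{Proof of Theorem~\ref{thm:A}}

\paragraph{Spinorial weights.}
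If $\lambda$ is spinorial, $W\lambda$ contains the vertices of a cube whose edges are the short roots of a $B_3$. Index them by subsets of $\{1,2,3\}$, and take the Coxeter matroid $M=\{\varnothing,1,2,3,123\}$, the non-strong example of \cite{CDFS}. The only weights in $P(M)$ are its vertices, and $\{\varnothing,123\}$ is the only non-tangent pair among them. In any weight basis, any spanning set of $I$ has a member containing the monomial of this pair. The unique $\Sigma$ with weight polytope $P(M)$ fails that equation.

\paragraph{The hexagons of $G_2$.}
Suppose $\Phi=G_2$ and only one label is nonzero. Then every nonempty subset of $W\lambda$ is a Coxeter matroid. Let $Q$ consist of a full basis of $I$ and the quadrics $K(\xi_a,\xi_a)$ for non-extremal $a$. The latter force all vertices of the weight polytope of a solution to be extremal.

Given $M$, let $S$ be the smallest set containing $M$ that contains all weights between any two of its points differing by a multiple of a root. A non-extremal $p$ lies in $S$ if and only if some $p\pm\alpha$ both do. So the basis vectors with weights in $S$ satisfy each $K(\xi_a,\xi_a)$. They support no monomial of a full quadric if $S=M$, and at least two otherwise.

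\paragraph{The equations in the remaining cases.}
Now the hypotheses of Proposition~\ref{p:peer} hold. For an open half-space $H$, let $q_H$ be a full element of the part of $I$ with weights in $H\cap\cA$. We choose one element for each of the finitely many subspaces that arise. Let $Q$ consist of
\begin{enumerate}
\item[(Q1)] all the $q_H$;
\item[(Q2)] all $K(\xi_a,\xi_a)+q_H$, where $a$ has non-extremal weight $p$, and $H=\{\ell>2\ell(p)\}$ for a functional $\ell$ vanishing on no root;
\item[(Q3)] a full basis of $I$.
\end{enumerate}

\paragraph{Solutions give Coxeter matroids.}
Let $\Sigma$ be a nonempty solution. Suppose its weight polytope has a face $F$ that is a non-extremal vertex or an edge not parallel to a root. Some $\ell$ vanishing on no root is maximised exactly on $F$. If some $a\in\Sigma$ has a non-extremal weight in $F$, then $\xi_a^2$ is the only monomial of the corresponding equation (Q2) supported on $\Sigma$. Otherwise the only weights of $\Sigma$ in $F$ are two extremal endpoints $x,y$. For small $\varepsilon>0$ and $H=\{\ell>\ell(x+y)-\varepsilon\}$, the only monomial of $q_H$ supported on $\Sigma$ is then $\xi_x\xi_y$. Both cases are impossible.

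\paragraph{Coxeter matroids give solutions.}
Let $\Sigma$ consist of all basis vectors with weight in $P(M)$. Suppose it supports a monomial of $q_H$. Perturb $H$, without changing $q_H$, so that its functional $\ell$ is injective on the weight lattice. The highest admissible pair in $P(M)$ has its sum in $H$. Either it contains a weight of multiplicity at least two, or it has a peer by Proposition~\ref{p:peer}; the peer is admissible by Lemma~\ref{l:tangent}. In both cases $\Sigma$ supports two monomials of $q_H$. This proves (Q1).

For (Q2) we may therefore assume that $\Sigma$ supports no monomial of $q_H$. If $p\notin P(M)$, then by convexity it supports no monomial at all. If $p$ is mediated in $P(M)$, it supports at least two. In the remaining case $p$ is wild, so it has multiplicity at least two. If $x$ is the unique point of $P(M)$ maximising $\ell$, then $\{x,p\}$ is admissible with sum in $H$, contrary to assumption.

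Finally, suppose $\Sigma$ supports a monomial of (Q3). Either its pair consists of extremal weights, or $P(M)$ contains a non-extremal weight $p$ and hence the pair $\{p,p\}$. Either way $P(M)$ contains an admissible pair, and the argument for (Q1) supplies two monomials.\qed

\subsection{Proof of Theorem~\ref{thm:B}}

\paragraph{The equations.}
Let $a$ have non-extremal weight $p$. If $p$ is not wild, put $E_a=K(\xi_a,\xi_a)$. If $p$ is wild, add to $K(\xi_a,\xi_a)$ a general combination of the quadrics \eqref{eq:K} for the pairs $\{p+\delta,p-\delta\}$ with $\delta\notin\Phi\cup\{0\}$. These have no $\{p,p\}$ component, and each retains its first term since $2\delta$ is not a root. The resulting $E_a$ contains $\xi_a^2$, no other monomial of $\{p,p\}$, and a monomial of every peer of $\{p,p\}$. Let $Q$ consist of the $E_a$ and a full basis of each weight space of $I$.

\paragraph{Solutions give Coxeter matroids.}
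Let $\Sigma$ be a nonempty Boolean solution. The $E_a$ force the vertices of its weight polytope to be extremal. Suppose $[x,y]$ is an edge not parallel to a root. A full quadric of weight $x+y$ forces a weight of $\Sigma$ in the interior of this edge. By the $E_a$, each such weight is wild and is the midpoint of two other weights of $\Sigma$ on the edge. In classical types this contradicts Lemma~\ref{l:classical}. In exceptional types these weights avoid the closed middle third, by Lemma~\ref{l:wild}. By symmetry some lie in the first third. The last of those cannot be such a midpoint, a contradiction.

Now take a solution extending $\eta$, and subtract from it a linear function $u$ of the weights. By homogeneity the result is a solution, so its set of minimal coordinates is a Boolean solution. The extremal weights of that set form a Coxeter matroid, which is the set of minimisers of $\eta-u$. This proves (c)$\Rightarrow$(a), and (b)$\Rightarrow$(c) is clear.

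\paragraph{Subdivisions give solutions.}
Assume (a). We first split $\eta$ according to the fundamental weights.

\begin{lemma}\label{l:heights}
There are convex functions $\hat\eta_i$, with cells $P(M_i)$ for the cells $P(M)$ of $\eta$, such that
\[
\hat\eta(\mu)\le\sum_p\hat\eta_{\mathrm{type}(p)}(p)
\]
for every decomposition $\mu=\sum p$. Equality holds if $\mu$ has multiplicity one.
\end{lemma}

\begin{proof}
Let $h(u)=\max_x(u(x)-\eta(x))$, and let $D_x$ be the region where $x$ attains the maximum. Two regions $D_x,D_y$ share a wall when $[x,y]$ is an edge of the subdivision. The wall is normal to $y-x$, and $y_i-x_i$ is a nonnegative multiple of $y-x$ by (P3). So the field equal to $x_i$ on each $D_x$ is the gradient of a continuous piecewise linear function $h_i$, which is convex across every wall. Normalise so that $h=\sum k_ih_i$.

We have $\hat\eta(\mu)=\sup_u(u(\mu)-h(u))$, and we define $\hat\eta_i$ from $h_i$ in the same way. The inequality follows. Let $M$ be the set of maximisers defining $h(u)$. Then $u$ attains the supremum for $\hat\eta$ exactly on $P(M)$, and that for $\hat\eta_i$ exactly on $P(M_i)$. Equality therefore follows from Lemma~\ref{l:dec}(a) when $\hat\eta(\mu)$ is finite, and is automatic otherwise.
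\end{proof}

Consider the vector in (b). By convexity the minimum in $E_a$ is attained at $\xi_a^2$. If it is finite, $p$ lies in a cell, on which $\hat\eta$ is affine. Either $p$ is mediated in that cell, or $p$ is wild and Lemma~\ref{l:wild} gives a peer of $\{p,p\}$ in the cell. In both cases the minimum is attained twice.

Suppose a full homogeneous quadric attains a finite minimum only once, at a monomial of the non-tangent pair $\{\mu,\nu\}$. Both weights have multiplicity one. By Lemmas~\ref{l:tangent} and~\ref{l:support}, every peer has a strictly larger value. In particular $\mu\neq\nu$, by the previous paragraph. By Lemma~\ref{l:heights} exchanging summands does not increase the value, so Lemma~\ref{l:swap} gives $\mu=\sum k_jp_j$ and $\nu=\mu-p_i+q$.

Each $p_j$ is extremal, by Lemma~\ref{l:dec}(c) if $k_j\ge2$, and because $\omega_j$ is minuscule in type $A$. So $\mu$ is extremal by Lemma~\ref{l:dec}(d). If $k_i\ge2$, then $\nu-\mu$ is a root. If $k_i=1$ we are in type $A$. There $\hat\eta_i$ induces a matroid subdivision, so it is a valuated matroid \cite[Section 5.2]{Mur}. Its exchange axiom gives a root $\alpha$ with
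\[
\hat\eta_i(p_i+\alpha)+\hat\eta_i(q-\alpha)\le\hat\eta_i(p_i)+\hat\eta_i(q).
\]
By Lemma~\ref{l:heights} the pair $\{\mu+\alpha,\nu-\alpha\}$ cannot be a peer, so $\nu-\mu=\alpha$. In both cases $\{\mu,\nu\}$ is tangent, a contradiction.

This proves (a)$\Rightarrow$(b). Taking $\eta$ to be $0$ on a Coxeter matroid and $\infty$ elsewhere completes the proof that $Q$ characterises Coxeter matroids.\qed

\end{document}
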